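\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\tv}{\mathsf{TV}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Reflections by a renewal equation]{The fractional Laplacian with reflections:\\ a short proof by a renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

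\begin{abstract}
Bogdan and Kunze constructed the semigroup of an isotropic $\alpha$-stable process that is returned to a bounded Lipschitz set whenever it jumps out. They described its generator and showed that it converges exponentially fast to equilibrium. We derive these results in full from a renewal equation, the maximum principle and a direct Doeblin bound. We also obtain an explicit rate of convergence, independent of the law of return.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and results}
Let $d\ge1$, $0<\alpha<2$, and let $Y$ be the isotropic $\alpha$-stable L\'evy process in $\Rd$, with jump density $\nu(x,y)=c_{d,\alpha}|x-y|^{-d-\alpha}$. When $Y$ jumps from a set $D$ to a point $z\notin D$, we put it back into $D$ at once, at a random point with law $\mu(z,\cdot)$. The assumptions are those of Bogdan and Kunze \cite{BK}.

\begin{hyp}\label{hyp}
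The set $D\subset\Rd$ is nonempty, open, bounded and Lipschitz, and:
\begin{enumerate}[(i)]
\item $\mu$ is a Borel probability kernel from $D^c$ to $D$;
\item $\vartheta:=\inf_{z\in D^c}\mu(z,H)>0$ for some compact $H\subset D$;
\item for every $f\in C_b(D)$, the function $\mu f(z):=\int_D f(y)\mu(z,\mathrm{d}y)$ on $D^c$ is continuous at each point of $\partial D$.
\end{enumerate}
\end{hyp}

The rate of returns and the total jump rate are the following kernels on $D$:
\[
V(x,A):=\int_{D^c}\nu(x,z)\mu(z,A)\dd z,\qquad
\gamma(x,\mathrm{d}y):=\nu(x,y)\dd y+V(x,\mathrm{d}y).
\]
Let $P_D$ be the semigroup of $Y$ killed on leaving $D$. The object studied in \cite{BK} is the series of nonnegative kernels
\begin{equation}\label{e.K}
K(t):=\sum_{n=0}^\infty K_n(t),\quad K_0:=P_D,\quad
K_{n+1}(t):=\int_0^tP_D(s)VK_n(t-s)\dd s.
\end{equation}
The main result of that paper has three parts, and we prove all of them.
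\begin{enumerate}[(1)]
\item $K$ is a conservative, strong Feller, $C_b$-Feller semigroup (Theorem~\ref{t.sg}; \cite[Lemma 3.2, Theorems 3.4 and 5.3]{BK}).
\item Its generator is the principal value integral with kernel $\gamma$, subject to the condition $u=\mu u$ on $\partial D$. The same condition describes the closure of the domain and the space of strong continuity (Theorems~\ref{t.gen} and~\ref{t.cont}; \cite[Theorems 4.9 and 5.4, Proposition 5.1]{BK}).
\item There is exactly one stationary distribution, and it attracts all initial laws exponentially fast in total variation (Theorem~\ref{t.erg}; \cite[Theorem 6.2]{BK}).
\end{enumerate}
Parts (1) and (3) do not use Hypothesis~\ref{hyp}(iii). We end with two complements: an explicit rate in (3), and the fact that assumption (ii) can be dropped when (iii) holds.

\subsection{Earlier work}
Processes with instantaneous return go back to Feller \cite{F}. For diffusions, see Arendt, Kunkel, and Kunze \cite{AKK} on the semigroup, Gurevich \cite{G} on maximum principles under nonlocal boundary conditions, and Kolb and W\"ubker \cite{KW} on ergodicity by renewal theory.

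For the stable process, the only proof of (1)--(3) known to us is the original one. It takes the semigroup law from Bogdan and Sydor \cite{BS} and obtains conservativeness from a lower bound for survival probabilities. It sums the resolvent series by means of ultra-Feller compactness, the Fredholm alternative and the Krein--Rutman theorem. It identifies the generator through that of $P_D$, using semigroups on norming dual pairs. Ergodicity comes from positivity and continuity of the Dirichlet heat kernel and Lasota's lower-bound technique. The sequel \cite{BK2} builds a Hunt process on these results.

Several ideas below are borrowed. The bound $\sup\mu\phi<1$ in Lemma~\ref{l.ren} is a variant of one in \cite[proof of Lemma 3.2]{BK2}, where it serves to construct excessive functions. The last-return formula in Lemma~\ref{l.doeblin} is in \cite[Section 2]{BK2}. The strong Feller argument and the scaling computation in Lemma~\ref{l.res} follow \cite{BK}; for the former, see also Chung \cite{C}. Identifying a generator by the characteristic operator and the maximum principle is Dynkin's method \cite{Dy}; see \cite{BLM,KM} for related work on killed processes. Lemma~\ref{l.dyn} is due to Kwa\'snicki \cite[Lemmas 3.3 and 3.4]{Kw}. It is quoted in \cite{BK}, and here we include a proof.

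\subsection{Method and outline}
We first show that a renewal equation has a unique solution, controlled by the data. This one fact gives conservativeness, the semigroup law and strong continuity. The Laplace transform of the equation shows that resolvents satisfy the boundary condition and the pointwise equation, and the maximum principle gives the converse. Finally, since $D$ is bounded, all measures $V(x,\cdot)$ dominate one nonzero measure, which yields Doeblin's condition at once. Thus we need no compact operators, no spectral theory, no generator of $P_D$ and no regularity of the Dirichlet heat kernel.

Section~\ref{s.pre} concerns $Y$ alone. The semigroup is treated in Section~\ref{s.ker}, its resolvent in Section~\ref{s.lap}, its generator in Section~\ref{s.gen}, and its convergence in Section~\ref{s.erg}. No result of \cite{BK} or \cite{BK2} is assumed.

\section{Preliminaries}\label{s.pre}
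Functions are real-valued and Borel, and $\|\cdot\|$ is the supremum norm. We write $B_b(D)$ and $C_b(D)$ for the bounded and the bounded continuous functions on $D$. Kernels act on functions from the left and on measures from the right.

\subsection{The stable process}
Let $\Pb^x$ be the law of $Y$ started at $x$, with $\Pb:=\Pb^0$ and $\E:=\E^0$. The normalization is
\[
\E e^{i\xi\cdot Y_t}=e^{-t|\xi|^\alpha},\qquad
\int_\Rd(1-\cos\xi\cdot y)\,\nu(0,y)\dd y=|\xi|^\alpha .
\]
The process is isotropic, c\`adl\`ag and strong Markov. The law of $(Y_{r^\alpha t})_{t\geq0}$ under $\Pb^x$ is that of $(x+rY_t)_{t\geq0}$ under $\Pb$. The operator $P(t)v(x):=\E^xv(Y_t)$ is a convolution with an integrable function, so it maps bounded functions to continuous ones. See \cite{S} for this background.

\subsection{Exit times}
Put
\[
\tau:=\inf\{t>0:Y_t\notin D\},\qquad \sigma_r:=\inf\{t>0:|Y_t-Y_0|\ge r\},
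\]
and, under $\Pb$, let $\sigma:=\sigma_1$ and $Z:=Y_\sigma$. Then $\sigma>0$ a.s.\ and $\E\sigma<\infty$. The killed semigroup $P_D(t)f(x)=\E^x[f(Y_t);t<\tau]$ has a jointly Borel density $p_D(t,x,y)$. We quote two classical formulas.

\smallskip\noindent\emph{Riesz's formula} \cite{BGR}. The density of $Z$ is a constant multiple of
\begin{equation}\label{e.riesz}
|z|^{-d}(|z|^2-1)^{-\alpha/2}\one_{\{|z|>1\}}.
\end{equation}
\emph{The Ikeda--Watanabe formula} (\cite{IW}, with \cite[Lemma 6]{B} for Lipschitz sets). For $x\in D$, we have $\tau<\infty$ $\Pb^x$-a.s., and $(\tau,Y_\tau)$ has the density
\begin{equation}\label{e.IW}
\int_Dp_D(s,x,y)\nu(y,z)\dd y,\qquad s>0,\ z\in D^c.
\end{equation}

In particular, $\Pb^x(\tau=t)=0$ for each $t$. With $\delta(x):=\dist(x,D^c)$ we have $\tau\ge\sigma_{\delta(x)}$ under $\Pb^x$. Hence, as $t\to0$,
\begin{equation}\label{e.stay}
\Pb^x(\tau\le t)\le\Pb(\delta(x)^\alpha\sigma\le t)\to0\quad\text{locally uniformly in }D.
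\end{equation}

\begin{lem}\label{l.exit}
\begin{enumerate}[\upshape(a)]
\item Let $v\in B_b(\Rd)$ be continuous at each point of a compact set $F$. As $t\to0$, both $\E^xv(Y_t)$ and $\E^xv(Y_{t\wedge\tau})$ tend to $v(x)$ uniformly in $x\in F$.
\item If $D\ni x\to z\in\partial D$, then $(\tau,Y_\tau)$ under $\Pb^x$ tends in law to $(0,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $\eps>0$, choose $r>0$ such that $|v(y)-v(x)|\le\eps$ whenever $x\in F$ and $|y-x|<r$. Both errors are at most $\eps+2\|v\|\Pb(\sigma_r\le t)$.

(b) This is the usual cone argument. There is a nonempty open cone $\mathcal C$ with vertex $0$ such that, near $z$, the set $z+\mathcal C$ lies in $D^c$. By scaling and isotropy, $\Pb(Y_t\in\mathcal C)$ is a positive constant. So, by Blumenthal's zero-one law, $\Pb$-a.s.\ there are arbitrarily small $t>0$ with $z+Y_t$ in the interior of $D^c$. For each such $t$, we have $x+Y_t\notin D$ for all $x$ close to $z$. Thus the exit time of $x+Y$ from $D$ tends to $0$ a.s., and the exit position tends to $z$ by right-continuity.
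\end{proof}

\subsection{The Dynkin operator}
For $v\in B_b(\Rd)$ and $x\in\Rd$, define the following limits whenever they exist and are finite:
\begin{gather*}
\cD v(x):=\lim_{r\to0^+}\frac{\E v(x+rZ)-v(x)}{r^\alpha\,\E\sigma},\qquad
L_1v(x):=\lim_{t\to0^+}\frac{P(t)v(x)-v(x)}{t},\\
L_2v(x):=\lim_{r\to0^+}\int_{\{|y-x|>r\}}[v(y)-v(x)]\,\nu(x,y)\dd y.
\end{gather*}

\begin{lem}[Kwa\'snicki]\label{l.dyn}
If $\cD v(x)$ exists, then so do $L_1v(x)$ and $L_2v(x)$, and all three are equal.
\end{lem}

\begin{proof}
Call a random vector $U$ a \emph{mixture} if it has the law of $\xi Z$, where $\xi>0$ is independent of $Z$ and $\E\xi^\alpha<\infty$. Let $J$ have density proportional to $|z|^{-d-\alpha}\one_{\{|z|>1\}}$.\smallskip

\emph{Step 1: $J$ and $Y_1$ are mixtures.} Put $\beta:=\alpha/2$. By \eqref{e.riesz}, there is a constant $b$ such that, for $a>0$, the variable $a|Z|^2$ has density $b\,a^\beta s^{-1}(s-a)^{-\beta}$ on $s>a$. Suppose that the density $\eta$ of a positive variable $T$ satisfies
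\begin{equation}\label{e.abel}
s\,\eta(s)=\int_0^s(s-a)^{-\beta}\chi(a)\dd a\quad\text{a.e., with }0\le\chi\in L^1(0,\infty).
\end{equation}
Then $b^{-1}a^{-\beta}\chi(a)$ is a probability density, by Tonelli's theorem. If $A$ has this density and is independent of $Z$, then $T$ has the law of $A|Z|^2$, and $\E A^\beta<\infty$.

For $T=|J|^2$ we have $s\,\eta(s)=\beta s^{-\beta}\one_{\{s>1\}}$. The substitution $y=\frac{s(a-1)}{a(s-1)}$ gives
\[
\int_1^s(s-a)^{-\beta}\,\frac{(a-1)^{\beta-1}}{a}\dd a=s^{-\beta}\int_0^1y^{\beta-1}(1-y)^{-\beta}\dd y .
\]
So \eqref{e.abel} holds with $\chi$ a multiple of $a^{-1}(a-1)^{\beta-1}\one_{\{a>1\}}$. By isotropy, $J$ has the law of $\sqrt A\,Z$.

Next let $T$ be positive stable, with $\E e^{-\lambda T}=e^{-\lambda^\beta}$. Then \eqref{e.abel} holds with $\chi=\beta\eta/\Gamma(1-\beta)$, because both sides have Laplace transform $\beta\lambda^{\beta-1}e^{-\lambda^\beta}$. If $N$ is an independent standard Gaussian vector, then $\sqrt{2T}N$ has the characteristic function of $Y_1$. By isotropy, $Y_1$ has the law of $\sqrt{2A}\,|N|\,Z$.\smallskip

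\emph{Step 2: averaging.} The function $Q(r):=r^{-\alpha}[\E v(x+rZ)-v(x)]$ is bounded on $(0,\infty)$, since it has a finite limit at $0$ and $v$ is bounded. For a mixture $U$, dominated convergence gives, as $r\to0$,
\[
r^{-\alpha}[\E v(x+rU)-v(x)]=\E[\xi^\alpha Q(r\xi)]\to\E\xi^\alpha\cdot\E\sigma\cdot\cD v(x).
\]
Taking $U=Y_1$ and $U=J$, we get $L_iv(x)=c_i\cD v(x)$ for $i=1,2$, with $c_i$ depending only on $d$ and $\alpha$. To find $c_i$, take $v(y)=\cos y_1$. Then $L_1v(0)=L_2v(0)=-1$ by our normalization. Also $\cD v(0)=-1$, by Dynkin's formula $\E v(Y_{\sigma_r})-1=-\E\int_0^{\sigma_r}v(Y_s)\dd s$. Hence $c_1=c_2=1$.
\end{proof}

Averaging over radii is Kwa\'snicki's idea. We apply it to $Y_1$ directly, instead of deducing the limit $L_1$ from $L_2$. For stable $T$, \eqref{e.abel} is Steutel's equation \cite{SvH}, and the resulting factorization of $T$ is known; see James \cite{J}.

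\section{The transition kernel}\label{s.ker}
For a bounded or nonnegative function $w_t(x)$ of $t>0$ and $x\in D$, let
\begin{equation}\label{e.S}
(Sw)_t(x):=\int_0^t\big(P_D(s)Vw_{t-s}\big)(x)\dd s=\E^x\big[\mu w_{t-\tau}(Y_\tau);\,\tau<t\big].
\end{equation}
The second equality is \eqref{e.IW}. Note that $S$ is positive and $S\one\le1$, and that the values of $Sw$ up to time $T$ depend only on those of $w$ up to time $T$.

\begin{lem}\label{l.ren}
Let $T<\infty$ and let $h$ be bounded on $(0,T]\times D$. The equation $w=h+Sw$ has exactly one bounded solution there, namely $w=\sum_{n\ge0}S^nh$. It satisfies $\|w\|\le Ce^T\|h\|$, where $C$ does not depend on $T$ or $h$.
\end{lem}

\begin{proof}
Since $\tau\ge\sigma_{\delta(x)}$, we have $\E^xe^{-\tau}\le\phi(x):=\E e^{-\delta(x)^\alpha\sigma}$. The function $\phi$ is continuous and less than $1$ on $D$, so Hypothesis~\ref{hyp}(ii) gives
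\[
q:=\sup_{D^c}\mu\phi\le1-\vartheta\big(1-\max_H\phi\big)<1.
\]
Let $\mathbf e_t(x):=e^t$. By \eqref{e.S}, $(S\mathbf e)_t\le e^t\phi\le e^t$, and then
\begin{equation}\label{e.q}
(S^2\mathbf e)_t(x)\le e^t\,\E^x\big[e^{-\tau}\mu\phi(Y_\tau)\big]\le qe^t .
\end{equation}
Thus $S^n\one\le S^n\mathbf e\le q^{\lfloor n/2\rfloor}\mathbf e$. On $B_b((0,T]\times D)$, the norm of $S^n$ is therefore at most $e^Tq^{\lfloor n/2\rfloor}$, and the Neumann series inverts $I-S$.
\end{proof}

By \eqref{e.K}, $K(t)$ has the density $k(t,x,y)=\sum_nS^np_D(t,x,y)$, where $S$ acts in $(t,x)$. This is the kernel $k$ of \cite{BK}. By Lemma~\ref{l.ren}, for $f\in B_b(D)$ the function $w_t=K(t)f$ is the only solution, bounded on bounded time intervals, of the \emph{renewal equation}
\begin{equation}\label{e.ren}
w_t(x)=\E^x[f(Y_t);\,t<\tau]+\E^x[\mu w_{t-\tau}(Y_\tau);\,\tau<t].
\end{equation}

\begin{thm}\label{t.sg}
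For $s,t>0$ we have $K(t)\one=\one$, $K(t+s)=K(t)K(s)$ and $K(t)B_b(D)\subset C_b(D)$. If $f\in C_b(D)$, then $K(t)f\to f$ locally uniformly in $D$ as $t\to0$.
\end{thm}

\begin{proof}
For $f=\one$, the constant $w=\one$ solves \eqref{e.ren}. Hence $K(t)\one=\one$.

Let $f\in B_b(D)$ and $w_t=K(t)f$. Write \eqref{e.ren} at time $t+s$ and split it according to whether $\tau>t$ or $\tau<t$. On the first event, use the Markov property at $t$ and then \eqref{e.ren} at time $s$. This gives
\[
w_{t+s}(x)=\E^x[w_s(Y_t);\,t<\tau]+\E^x[\mu w_{t+s-\tau}(Y_\tau);\,\tau<t].
\]
So $t\mapsto w_{t+s}$ solves \eqref{e.ren} with $w_s$ in place of $f$. By uniqueness, $w_{t+s}=K(t)w_s$.

Extend functions on $D$ by zero. By \eqref{e.ren},
\[
|K(s)f(x)-P(s)f(x)|\le2\|f\|\,\Pb^x(\tau\le s),\qquad x\in D.
\]
With \eqref{e.stay} and Lemma~\ref{l.exit}(a), this proves the last assertion. Applied to $K(t-s)f$, the same bound shows that $K(t)f$ is the locally uniform limit, as $s\to0$, of the continuous functions $P(s)K(t-s)f$.
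\end{proof}

\section{The Laplace transform}\label{s.lap}
For $u\in C_b(D)$, let $u_\mu:=u$ on $D$ and $u_\mu:=\mu u$ on $D^c$. Define
\[
C_\mu(D):=\Big\{u\in C_b(D):\ \lim_{D\ni x\to z}u(x)=\mu u(z)\text{ for all }z\in\partial D\Big\}.
\]
This is a closed subspace of $C_b(D)$. By Hypothesis~\ref{hyp}(iii), $u\in C_\mu(D)$ exactly when $u_\mu$ is continuous at each point of $\overline D$. For $\lambda>0$ and $g\in B_b(D)$, let
\[
R(\lambda)g(x):=\int_0^\infty e^{-\lambda t}K(t)g(x)\dd t,\qquad x\in D.
\]

\begin{lem}\label{l.res}
The function $u:=R(\lambda)g$ belongs to $C_\mu(D)$. If $g\in C_b(D)$, then $\cD u_\mu=\lambda u-g$ on $D$.
\end{lem}

\begin{proof}
By Theorem~\ref{t.sg} and dominated convergence, $u\in C_b(D)$. The Laplace transform of \eqref{e.ren} reads
\begin{equation}\label{e.lap}
u(x)=\E^x\Big[\int_0^\tau e^{-\lambda t}g(Y_t)\dd t+e^{-\lambda\tau}u_\mu(Y_\tau)\Big],\qquad x\in D.
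\end{equation}
Let $x\to z\in\partial D$. Since $\mu u$ is bounded and continuous at $z$, Lemma~\ref{l.exit}(b) shows that the right-hand side tends to $\mu u(z)$. Thus $u\in C_\mu(D)$.

Now fix $x\in D$ and let $r<\delta(x)$, so that $\sigma_r\le\tau$. By the strong Markov property on $\{\sigma_r<\tau\}$, formula \eqref{e.lap} also holds with $\sigma_r$ in place of $\tau$. Rearranging and scaling, we get
\begin{align*}
\E u_\mu(x+rZ)-u(x)&=\E^x\int_0^{\sigma_r}e^{-\lambda t}\big[\lambda u_\mu(Y_{\sigma_r})-g(Y_t)\big]\dd t\\
&=r^\alpha\,\E\int_0^{\sigma}e^{-\lambda r^\alpha t}\big[\lambda u_\mu(x+rZ)-g(x+rY_t)\big]\dd t.
\end{align*}
If $g$ is continuous, the last expectation tends to $[\lambda u(x)-g(x)]\,\E\sigma$ as $r\to0$, by dominated convergence.
\end{proof}

\section{The generator}\label{s.gen}
As in \cite{BK}, the generator $\cA$ of $K$ is the operator in $C_b(D)$ with $(\lambda-\cA)^{-1}=R(\lambda)$. In other words, $u\in D(\cA)$ and $\cA u=f$ means that $u=R(\lambda)(\lambda u-f)$. The proof of Theorem~\ref{t.gen} works for any fixed $\lambda>0$, so it also shows that $\cA$ is well defined and independent of $\lambda$.

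\begin{lem}\label{l.max}
If $u\in C_\mu(D)$, then $u_\mu$ attains its supremum over $\Rd$ at a point of $D$.
\end{lem}

\begin{proof}
Let $M:=\sup_Du$. Then $u_\mu\le M$ on $\Rd$, and $u_\mu(z)=M$ for some $z\in\overline D$. If $z\in\partial D$, then $\int_D(M-u(y))\,\mu(z,\mathrm{d}y)=0$, so $u=M$ somewhere in $D$.
\end{proof}

\begin{thm}\label{t.gen}
Let $u,f\in C_b(D)$. These four conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $u\in D(\cA)$ and $\cA u=f$;
\item $u\in C_\mu(D)$ and $L_1u_\mu=f$ on $D$;
\item $u\in C_\mu(D)$ and $L_2u_\mu=f$ on $D$;
\item $u\in C_\mu(D)$ and, for all $x\in D$,
\[
f(x)=\lim_{r\to0^+}\int_{D\cap\{|y-x|>r\}}[u(y)-u(x)]\,\gamma(x,\mathrm{d}y).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{l.res} and~\ref{l.dyn}, (i) implies (ii) and (iii).

Conversely, assume (ii) or (iii), and let $L$ be $L_1$ or $L_2$ accordingly. By the same lemmas, $v:=u-R(\lambda)(\lambda u-f)$ lies in $C_\mu(D)$ and satisfies $Lv_\mu=\lambda v$ on $D$. Let $x\in D$ be a global maximum point of $v_\mu$, as in Lemma~\ref{l.max}. The definition of $L$ gives $Lv_\mu(x)\le0$, so $v\le0$. Likewise $-v\le0$, and (i) follows.

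For $r<\delta(x)$, the truncated integrals in (iii) and (iv) differ by
\[
\int_{\{|y-x|\le r\}}[u(y)-u(x)]\,V(x,\mathrm{d}y).
\]
This tends to $0$, since $V(x,\cdot)$ is finite and $u$ is continuous. So (iii) and (iv) are equivalent.
\end{proof}

In particular, for every $\lambda>0$ and $g\in C_b(D)$, the equation $\lambda u-L_2u_\mu=g$ on $D$ has exactly one solution in $C_\mu(D)$, namely $R(\lambda)g$.

\begin{thm}\label{t.cont}
Let $f\in B_b(D)$. Then $\|K(t)f-f\|\to0$ as $t\to0$ if and only if $f\in C_\mu(D)$. For each $\lambda>0$, both $D(\cA)=R(\lambda)C_b(D)$ and $R(\lambda)B_b(D)$ are dense subspaces of $C_\mu(D)$.
\end{thm}

\begin{proof}
Let $f\in C_\mu(D)$. By \eqref{e.ren}, $w_t:=K(t)f-f$ solves $w=h+Sw$ with
\[
h_t(x)=\E^xf_\mu(Y_{t\wedge\tau})-f(x).
\]
Lemma~\ref{l.exit}(a) with $F=\overline D$ gives $\|h_t\|\to0$, and then Lemma~\ref{l.ren} gives $\|w_t\|\to0$.

Conversely, if $\|K(t)f-f\|\to0$, then $\lambda R(\lambda)f\to f$ uniformly as $\lambda\to\infty$. Hence $f\in C_\mu(D)$ by Lemma~\ref{l.res}. The same limit shows that $D(\cA)$ is dense in $C_\mu(D)$. Finally, $D(\cA)\subset R(\lambda)B_b(D)\subset C_\mu(D)$.
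\end{proof}

\section{Large-time behavior}\label{s.erg}
Choose a ball $B(x_0,\varrho)\supset D$. Then
\begin{equation}\label{e.m}
\nu(x,z)\ge m(z):=c_{d,\alpha}(\varrho+|z-x_0|)^{-d-\alpha},\qquad x\in D,\ z\in\Rd.
\end{equation}

\begin{lem}\label{l.doeblin}
There is a nonzero measure $\zeta$ on $D$ with $K(1)(x,\cdot)\ge\zeta$ for all $x\in D$.
\end{lem}

\begin{proof}
By \eqref{e.m}, $V(x,\cdot)\ge\zeta_0:=\int_{D^c}m(z)\mu(z,\cdot)\dd z$ for all $x\in D$, and $\zeta_0\ne0$. By \eqref{e.K}, $K_n(t)$ is the integral of $P_D(s_0)VP_D(s_1)\cdots VP_D(s_n)$ over $s_0+\dots+s_n=t$. Splitting off the last factor gives $K_{n+1}(t)=\int_0^tK_n(t-s)VP_D(s)\dd s$. We sum over $n$ and use $K(1-s)\one=\one$ to get
\[
K(1)(x,\cdot)\ge\int_0^1\big(K(1-s)VP_D(s)\big)(x,\cdot)\dd s\ge\int_0^1\zeta_0P_D(s)\dd s=:\zeta .
\]
The mass of $\zeta$ is $\int_D\E^y(\tau\wedge1)\,\zeta_0(\mathrm{d}y)>0$.
\end{proof}

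Below, $\|\cdot\|_\tv$ is the total mass of the variation of a signed measure.

\begin{thm}\label{t.erg}
Exactly one probability measure $\kappa$ on $D$ satisfies $\kappa K(t)=\kappa$ for all $t>0$. It has a density, and there are $M,\omega\in(0,\infty)$ such that
\[
\|\pi K(t)-\kappa\|_\tv\le Me^{-\omega t}
\]
for all $t>0$ and all probability measures $\pi$ on $D$.
\end{thm}

\begin{proof}
We use Doeblin's argument. Let $\eps:=\zeta(D)\in(0,1]$. The kernel $K(1)(x,\cdot)-\zeta$ is nonnegative, has mass $1-\eps$, and acts like $K(1)$ on differences of probability measures. Hence
\[
\|\pi K(1)-\pi'K(1)\|_\tv\le(1-\eps)\|\pi-\pi'\|_\tv .
\]
By Banach's theorem, $K(1)$ fixes exactly one probability measure $\kappa$. It also fixes $\kappa K(t)$, so $\kappa K(t)=\kappa$. In particular, $\kappa$ has a density. Finally,
\[
\|\pi K(t)-\kappa\|_\tv\le2(1-\eps)^{\lfloor t\rfloor}\le2e^{\eps}e^{-\eps t}.\qedhere
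\]
\end{proof}

This completes the proof of (1)--(3). The two complements that follow are not needed for it. The first is an analytic form of the familiar coupling by common jumps.

\begin{prop}
In Theorem~\ref{t.erg} one can take $M=2$ and
\[
\omega=\int_\Rd m(z)\dd z=c_{d,\alpha}\,|\mathbb S^{d-1}|\,\frac{\Gamma(d)\Gamma(\alpha)}{\Gamma(d+\alpha)}\,\varrho^{-\alpha}.
\]
\end{prop}

\begin{proof}
Write $\osc g:=\sup_Dg-\inf_Dg$. Let $g\in C_b(D)$ and $u=R(\lambda)g$. By Lemma~\ref{l.max}, $u_\mu$ has a global maximum at some $x\in D$ and a global minimum at some $x'\in D$. Theorem~\ref{t.gen}(iii) and \eqref{e.m} give
\[
\cA u(x)-\cA u(x')\le\int_\Rd[u_\mu-u(x)]\,m\dd z-\int_\Rd[u_\mu-u(x')]\,m\dd z=-\omega\osc u .
\]
Therefore $\osc g\ge g(x)-g(x')\ge(\lambda+\omega)\osc R(\lambda)g$.

By Theorem~\ref{t.cont}, $K$ restricts to a strongly continuous semigroup on $C_\mu(D)$. On that space, $K(t)g=\lim_n(\frac ntR(\frac nt))^ng$ by \cite[Corollary III.5.5]{EN}, so
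\[
\osc K(t)g\le e^{-\omega t}\osc g .
\]
This extends to all $g\in C_b(D)$: the functions $\lambda R(\lambda)g\in C_\mu(D)$ have oscillation at most $\osc g$ and tend to $g$ boundedly and pointwise as $\lambda\to\infty$. Thus
\[
|\pi K(t)g-\kappa g|=|(\pi-\kappa)K(t)g|\le2e^{-\omega t}\|g\|,
\]
and we take the supremum over the unit ball of $C_b(D)$.
\end{proof}

\begin{rem}
All results above hold under Hypothesis~\ref{hyp}(i) and (iii) alone. Indeed, (ii) was used only for the last inequality in \eqref{e.q}. By (iii), $\mu\phi$ is continuous at each point of the compact set $\partial D$, and $\mu\phi<1$ there. So there are $r>0$ and $q_0<1$ such that $\mu\phi(z)\le q_0$ whenever $z\in D^c$ and $\dist(z,\partial D)<r$. If $\dist(Y_\tau,\partial D)\ge r$, then $|Y_\tau-Y_0|\ge r$, so $\tau\ge\sigma_r$. In either case,
\[
e^{-\tau}\mu\phi(Y_\tau)\le\max(q_0,e^{-\sigma_r}).
\]
Hence \eqref{e.q} holds with $q:=\E\max(q_0,e^{-\sigma_r})<1$.
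\end{rem}

\begin{thebibliography}{99}

\bibitem{AKK}
W.~Arendt, S.~Kunkel, and M.~Kunze.
Diffusion with nonlocal boundary conditions.
\emph{J. Funct. Anal.}, 270:2483--2507, 2016.

\bibitem{BLM}
B.~Baeumer, T.~Luks, and M.~M. Meerschaert.
Space-time fractional Dirichlet problems.
\emph{Math. Nachr.}, 291:2516--2535, 2018.

\bibitem{BGR}
R.~M. Blumenthal, R.~K. Getoor, and D.~B. Ray.
On the distribution of first hits for the symmetric stable processes.
\emph{Trans. Amer. Math. Soc.}, 99:540--554, 1961.

\bibitem{B}
K.~Bogdan.
The boundary Harnack principle for the fractional Laplacian.
\emph{Studia Math.}, 123:43--80, 1997.

\bibitem{BK}
K.~Bogdan and M.~Kunze.
The fractional Laplacian with reflections.
\emph{Potential Anal.}, 61:317--345, 2024. arXiv:2211.05511.

\bibitem{BK2}
K.~Bogdan and M.~Kunze.
Stable processes with reflections.
arXiv:2410.03516.

\bibitem{BS}
K.~Bogdan and S.~Sydor.
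On nonlocal perturbations of integral kernels.
In \emph{Semigroups of operators---theory and applications}, pages 27--42. Springer, 2015.

\bibitem{C}
K.~L. Chung.
Doubly-Feller process with multiplicative functional.
In \emph{Seminar on stochastic processes, 1985}, pages 63--78. Birkh\"auser, 1986.

\bibitem{Dy}
E.~B. Dynkin.
\emph{Markov processes}, Vol.~I. Springer, 1965.

\bibitem{EN}
K.-J. Engel and R.~Nagel.
\emph{One-parameter semigroups for linear evolution equations}. Springer, 2000.

\bibitem{F}
W.~Feller.
Diffusion processes in one dimension.
\emph{Trans. Amer. Math. Soc.}, 77:1--31, 1954.

\bibitem{G}
P.~Gurevich.
On the existence of a Feller semigroup with atomic measure in nonlocal boundary condition.
arXiv:1405.0372.

\bibitem{IW}
N.~Ikeda and S.~Watanabe.
On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes.
\emph{J. Math. Kyoto Univ.}, 2:79--95, 1962.

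\bibitem{J}
L.~F. James.
Lamperti-type laws.
\emph{Ann. Appl. Probab.}, 20:1303--1340, 2010.

\bibitem{KW}
M.~Kolb and A.~W\"ubker.
On the spectral gap of Brownian motion with jump boundary.
arXiv:1101.3556.

\bibitem{KM}
M.~Kunze and J.~Mui.
Localization of generators of Markov processes via the Dynkin operator.
arXiv:2610.38761.

\bibitem{Kw}
M.~Kwa\'snicki.
Ten equivalent definitions of the fractional Laplace operator.
\emph{Fract. Calc. Appl. Anal.}, 20:7--51, 2017.

\bibitem{S}
K.~Sato.
\emph{L\'evy processes and infinitely divisible distributions}. Cambridge University Press, 1999.

\bibitem{SvH}
F.~W. Steutel and K.~van Harn.
\emph{Infinite divisibility of probability distributions on the real line}. Marcel Dekker, 2004.

\end{thebibliography}
\end{document}
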